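\documentclass[11pt,leqno]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\awb}{\textup{$\alpha$-weighted-bribery}}
\newcommand{\partition}{\textup{Partition}}

\title{Why Is Weighted Bribery Hard?\\
A Short Proof of the Dichotomy for Scoring Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, and Hemaspaandra showed that bribery of weighted
voters under a scoring protocol $(\alpha_1,\ldots,\alpha_m)$ is in $\p$ if
$\alpha_2=\cdots=\alpha_m$ and is $\np$-complete otherwise. Their proof
adapts the proof of an earlier dichotomy theorem for manipulation. We give a
short, self-contained proof. A single reduction from Partition covers all the
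hard protocols. It builds an election in which the briber's candidate can at
best reach the average score, and this one fact dictates both who must be
bribed and what every final score must be. The proof covers the
nonunique-winner and the unique-winner models.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the classification of scoring protocols by
the complexity of weighted bribery. In that problem each voter has a weight,
and we ask whether rewriting at most $k$ of the votes can make a given
candidate $p$ win.

The classification is the central result of Faliszewski, Hemaspaandra, and
Hemaspaandra~\cite{FHH09}: Bribery is easy for the protocols that amount to
plurality or to a permanent tie, and is $\np$-complete for all others. The
same boundary had been found for manipulation, where the input specifies
which voters may change their votes, by Hemaspaandra and
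Hemaspaandra~\cite{HH07} (see also~\cite{CSL07}).

The hardness proof in~\cite{FHH09} builds on that of~\cite{HH07}, and has
three further steps. First, a restricted form of Partition is shown to be
$\np$-complete. Second, the reduction of~\cite{HH07} is reopened to bound the
weights it produces, and its nonmanipulators are split into lighter voters.
Third, an exchange argument shows that a briber may as well bribe just the
manipulators. The underlying reduction of~\cite{HH07} itself uses two groups
of voters whose weights are tuned to the protocol, an auxiliary claim to keep
padding candidates from winning, and a separate construction for protocols
with exactly two lowest entries. Later work on single-peaked
electorates~\cite{ML15} also reaches weighted bribery by way of a variant of
manipulation, and we know of no published proof of the dichotomy that avoids
this route.

Our proof is direct. We start from the election in which every preference
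order is cast with the same weight, so that all candidates tie. We delete two
orders that rank $p$ first, and hand their weight to a few heavy voters who
rank $p$ last. Now $p$ can climb back to the average score, but no higher, and
only if exactly the heavy voters are bribed. A winner whose score is the
average is tied with everyone. So the heavy voters must restore precisely the
points that we deleted, and to do so they must solve an instance of Partition.
The reduction has no cases, and the only outside fact that we use is the
$\np$-completeness of Partition.

Several ingredients come from earlier work. Encoding a partition by two votes
that differ in one swap goes back to Conitzer and Sandholm~\cite{CS02}.
Placing the swap just above the lowest-scoring positions, and then counting
those positions, is from~\cite{HH07}, which also uses symmetric families of
votes to create ties. Separating heavy from light voters by adding a constant
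to the input numbers is from~\cite{FHH09}, and padding Partition with zeros is
folklore. Arguments in which the total number of points forces every
candidate's score are known as tightness arguments; see, e.g., Betzler and
Dorn~\cite{BD10}. Our algorithm for the easy case is the enumeration used for
weighted control in~\cite{FHH15}. What we add is the election just described,
in which one tightness argument replaces the score calculations, the treatment
of padding candidates, the case distinction, and the exchange argument.

Section~\ref{sec:prelim} gives the definitions, Section~\ref{sec:main} proves
the theorem, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Election Systems}

An election consists of a set $C$ of $m$ candidates and a list $V$ of voters.
Each voter has a preference order, which is a strict ranking of $C$, and a
nonnegative integer weight, written in binary. For $U\subseteq V$, we write
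$\|U\|$ for the number of voters in $U$ and $\omega(U)$ for their total weight.

A \emph{scoring protocol} is a vector $\alpha=(\alpha_1,\ldots,\alpha_m)$ of
integers with $\alpha_1\geq\cdots\geq\alpha_m\geq 0$. A voter of weight $w$
gives $\alpha_i w$ points to the candidate he or she ranks in position $i$. A
candidate's score is the total number of points received, and the winners are
the candidates with the highest score. Subtracting $\alpha_m$ from every entry
of $\alpha$ lowers all scores equally, so \emph{we assume throughout that
$\alpha_m=0$}. Note that the average score of the candidates is
$\omega(V)(\alpha_1+\cdots+\alpha_m)/m$, whatever the preference orders are.

\subsection{Bribery Problems}

Following~\cite{FHH09}, each scoring protocol $\alpha$ has its own bribery
problem. In particular, $\alpha$ and $m$ are constants.

\begin{description}
\item[Name:] \awb.
\item[Given:] An election $(C,V)$ with $m$ candidates, a candidate $p\in C$,
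  and a nonnegative integer $k$.
\item[Question:] Can at most $k$ voters be given new preference orders so that
  $p$ is a winner under $\alpha$?
\end{description}

In the \emph{unique case} we ask instead that $p$ be the only winner. Both
versions are in $\np$, since we can guess the new votes and compute the scores.

\subsection{Reductions and NP-completeness}

Our reductions are polynomial-time many-one reductions, and they send
malformed inputs to a fixed no-instance. We use the following $\np$-complete
problem~\cite{Kar72,GJ79}.

\begin{description}
\item[Name:] \partition.
\item[Given:] Positive integers $s_1,\ldots,s_n$, $n\geq1$, with even sum $2S$.
\item[Question:] Does some subsequence of $s_1,\ldots,s_n$ sum to $S$?
\end{description}

\section{The Dichotomy Theorem}
\label{sec:main}

\begin{theorem}[Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}]
\label{thm:main}
Let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a scoring protocol. Then \awb\ is
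in $\p$ when $\alpha_2=\cdots=\alpha_m$, and is $\np$-complete for every other
$\alpha$. The same holds in the unique case.
\end{theorem}

Since $\alpha_m=0$, the easy protocols are those of the form
$(\alpha_1,0,\ldots,0)$, and the hard ones are those with $\alpha_2>0$. We
begin with the easy protocols.

\begin{lemma}
\label{lem:easy}
If $\alpha=(\alpha_1,0,\ldots,0)$, then \awb\ is in $\p$, also in the unique
case.
\end{lemma}

\begin{proof}
For each candidate $c\neq p$, let $V_c$ consist of the voters who rank $c$
first. For each tuple $(k_c)_{c\neq p}$ with $0\leq k_c\leq\|V_c\|$ and
$\sum_c k_c\leq k$, try bribing the $k_c$ heaviest voters of every $V_c$ to
rank $p$ first. Accept if one of these briberies succeeds. There are at most
$(\|V\|+1)^{m-1}$ tuples, so this takes polynomial time.

Suppose that some bribery succeeds, and that it involves $k_c$ voters of $V_c$
for each $c\neq p$. The bribery that we try for this tuple leaves $p$ with at
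least as many points, and each other candidate with at most as many. So it
succeeds too.
\end{proof}

We now turn to the reduction, which is the heart of the paper.

\begin{lemma}
\label{lem:hard}
If $\alpha_2>0$, then \awb\ is $\np$-hard, also in the unique case.
\end{lemma}

\begin{proof}
Let $\ell$ be the last index with $\alpha_\ell>0$, so that $2\leq\ell<m$. Fix
two preference orders
\[
  o_a:\ p>\cdots>a>b>\cdots \qquad\text{and}\qquad
  o_b:\ p>\cdots>b>a>\cdots
\]
that differ only by swapping the candidates $a$ and $b$ in positions $\ell$
and $\ell+1$. Let $Z$ be the (possibly empty) set of the $m-\ell-1$ candidates
who follow $a$ and $b$.

Given an instance $s_1,\ldots,s_n$ of \partition\ with sum $2S$, let
$W=(2n+1)S$. We set $k=2n$ and form an election $E$ with the following voters.
\begin{enumerate}
\item There are $2n$ \emph{heavy} voters, who all rank $p$ last. Of these, $n$
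  have weights $2S+s_1,\ldots,2S+s_n$ and the other $n$ have weight $2S$.
  Their total weight is $2W$.
\item For each preference order other than $o_a$ and $o_b$, there are $2n+1$
  \emph{light} voters with that order, each of weight $S$. Their total weight
  is $W$ per order.
\end{enumerate}
As $m$ is a constant, $E$ can be built in polynomial time. We note that
\begin{equation}
\label{eq:split}
\text{some subsequence sums to $S$}
\iff
\text{some set of heavy voters has weight $W$.}
\end{equation}
Indeed, given such a subsequence, take the corresponding heavy voters and add
voters of weight $2S$ until there are $n$ in all. Their weight is $2nS+S=W$.
Conversely, any $j$ heavy voters have weight $2jS+t$, where $t\in[0,2S]$ is
the sum of a subsequence. If this weight is $W$, then $t$ is an odd multiple
of $S$, and so $t=S$.

Let $E^*$ be $E$ with the heavy voters replaced by two voters of weight $W$,
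one with order $o_a$ and one with order $o_b$. In $E^*$ every order is cast
with total weight $W$, so by symmetry all candidates have the same score $T$.
Since $E$ and $E^*$ have the same total weight, $T$ is also the average score
in $E$ after any bribery.

First assume that some subsequence sums to $S$. By~\eqref{eq:split}, the heavy
voters split into two groups of weight $W$. Bribe one group to vote $o_a$ and
the other to vote $o_b$. The scores become those of $E^*$, so $p$ is a winner.

Now assume that bribing a set $B$ of at most $2n$ voters makes $p$ a winner.
Comparing $E$ with $E^*$, we see that $p$ starts with $T-2\alpha_1W$ points.
A winner has at least the average score, so
\[
  T\ \leq\ \text{the final score of $p$}\ \leq\
  T-2\alpha_1W+\alpha_1\omega(B).
\]
Thus $\omega(B)\geq 2W$. But the heavy voters weigh $2W$ in total, and every
other set of at most $2n$ voters weighs less. So $B$ is the set of heavy
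voters, and $p$ has exactly $T$ points. The highest score therefore equals the
average, which means that \emph{every candidate has exactly $T$ points}, just
as in $E^*$. The light voters are unchanged, so the heavy voters together give
each candidate the same number of points as their two replacements do in
$E^*$. In particular, they give $\alpha_\ell W$ points to $a$, $\alpha_\ell W$
points to $b$, and no points to the members of $Z$.

Only $m-\ell=\|Z\|+1$ positions in a vote carry no points, and each heavy
voter fills $\|Z\|$ of them with $Z$. So each heavy voter gives points to at
least one of $a$ and $b$. Every position that carries points is worth at least
$\alpha_\ell$ per unit of weight. Hence the heavy voters who give points to
$a$ weigh at most $W$, and the remaining heavy voters, who all give points to
$b$, also weigh at most $W$. The two groups together weigh $2W$, so each
weighs exactly $W$. By~\eqref{eq:split}, some subsequence sums to $S$. This
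proves the nonunique case.

For the unique case, multiply all weights in $E$ by $m\alpha_1$, keep $k$, and
for each $c\neq p$ add a voter of weight $1$ who ranks $p$ first and $c$ last.
The added voters give $p$ more points than they give anyone else, so a bribery
that makes $p$ a winner of $E$ now makes $p$ the unique winner. Conversely, if
after a bribery $p$ trails some candidate among the original voters, then $p$
trails by at least $m\alpha_1$ points. The added voters, bribed or not, give
$p$ at most $(m-1)\alpha_1$ points, and so cannot close this gap. Thus $p$ can
be made the unique winner of the new election exactly if $p$ can be made a
winner of $E$.
\end{proof}

Lemmas~\ref{lem:easy} and~\ref{lem:hard}, together with membership in $\np$,
prove Theorem~\ref{thm:main}.

\section{Conclusions}
\label{sec:concl}

We have proved the dichotomy for weighted bribery directly from Partition.
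The hard protocols are exactly those in which a vote that ranks $p$ first
still has a choice to make about the other candidates' points. One such
choice, between $o_a$ and $o_b$, is enough for hardness once everyone is
forced to tie.

The argument also reverses the original order of dependence between bribery
and manipulation. In the proof of Lemma~\ref{lem:hard}, whenever some bribery
succeeds, bribing just the heavy voters succeeds. So declaring the heavy
voters to be the manipulators turns that proof into a proof of the hardness
half of the manipulation dichotomy of~\cite{HH07}, in both winner models.

\end{document}
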